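\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Canonical Forms for Volume at Singular Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gasarch and Ulrich proved that every $X\subseteq\R^d$ of singular cardinality has a subset of the same cardinality on which volumes behave in one of finitely many ways, and they left open what these ways are. We identify them for simplices with $a$ vertices, for all $3\le a\le d+1$: there are exactly $p(a)+p(a-1)-1$, where $p$ is the partition function. When all $a$ are considered at once, each configuration is described by a partition and a finite set of integers. We give an algorithm that lists the configurations, and we find them explicitly when $d\le 5$ or the parts of the partition are far apart. We also determine exactly for which countable theories and singular cardinals the indiscernibility theorem of Gasarch and Ulrich holds for all formulas simultaneously. Finally, answering a question of theirs, we construct a model of ZF + DC containing an uncountable set of reals in which every uncountable subset repeats a distance.
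\end{abstract}

\section{Introduction}

The volume $\vol(S)$ of an $a$-element set $S\subseteq\R^d$ is the $(a-1)$-dimensional volume of its convex hull; a single point has volume $1$. We call $S$ \emph{degenerate} if $\vol(S)=0$. A set is \emph{$a$-rainbow} if no two of its nondegenerate $a$-subsets have equal volume. Rainbow subsets of finite sets were studied by Conlon et al.~\cite{CFGHUZ}. The infinite case goes back to Erd\H{o}s \cite{Erdos}:

\begin{theorem}\label{ErdosThm}
Let $X\subseteq\R^d$ be infinite and let $2\le a\le d+1$. If $a=2$ or $|X|$ is regular, then $X$ has an $a$-rainbow subset of size $|X|$.
\end{theorem}

Erd\H{o}s showed that this fails for $a=3$ at singular cardinals, by placing larger and larger sets on parallel lines. Schmerl \cite{Schmerl} extended the case $a=2$ to algebraic hypergraphs with no infinite complete subset. That hypothesis excludes equality of volumes for $a\ge3$, because of collinear sets.

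Gasarch and Ulrich \cite{GU} approached the singular case through model theory. By an \emph{array} we mean a set $Y$ with an equivalence relation $E$ that has infinitely many classes, all of them infinite. An \emph{$E$-map} is a bijection between finite subsets of $Y$ that preserves $E$ and its negation. An array of tuples from a structure is \emph{$\Delta$-indiscernible over $A$} if all $E$-maps preserve the formulas in $\Delta$, with parameters from $A$. We omit $A$ when it is empty, and we omit $\Delta$ when it contains every formula. The following is proved in \cite[Theorems 2.5 and 2.6]{GU}.

\begin{theorem}\label{GUThm}
Let $T$ be a countable stable theory, let $M\models T$, and let $X\subseteq M^d$ have singular cardinality $\kappa$. For each finite $\Delta$, the set $X$ contains a $\Delta$-indiscernible array of size $\kappa$. If $T$ is $\omega$-stable and $\cof(\kappa)>\aleph_0$, then $X$ contains an indiscernible array of size $\kappa$.
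\end{theorem}

Applying this to the complex field, they deduced that for each $d$ and $\kappa$ there is a finite list of unavoidable volume configurations. They did not identify the list. They did describe the volumes of $a$-sets when $a$ is so small that a single class contains a nondegenerate $a$-set \cite[Theorem 3.4]{GU}. Our aim is to find the sharp form of Theorem~\ref{GUThm} and of its application to volumes.

In Section~\ref{Indisc}, we give a necessary and sufficient condition on $T$ and $\kappa$ for the last conclusion of Theorem~\ref{GUThm} (Theorem~\ref{Full}). For instance, it holds for every superstable theory when $\cof(\kappa)>2^{\aleph_0}$. When $\cof(\kappa)=\aleph_0$, it holds exactly for the theories that are $\omega$-stable and $\omega$-categorical.

In Section~\ref{Forms}, we show that a volume configuration is completely described by a \emph{pattern} $(\lambda,R)$, where $\lambda$ is an integer partition and $R$ is a finite set (Theorem~\ref{Structure}). The partition tells which simplices are degenerate, and $R$ tells which nonzero volumes coincide. This leads to our main result, Theorem~\ref{Main}: for $3\le a\le d+1$ there are exactly $p(a)+p(a-1)-1$ canonical forms for the volumes of $a$-sets, and every one of them is needed at every singular $\kappa\le 2^{\aleph_0}$. As an application, Corollary~\ref{Triangles} characterizes the sets for which Theorem~\ref{ErdosThm} fails when $a=3$.

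In Section~\ref{Patterns}, we ask how the forms for different $a$ can be combined, that is, which patterns occur. Theorem~\ref{Computable} shows that the list does not depend on $\kappa$ and can be computed from $d$. Theorem~\ref{Gaps} shows that $R$ can be arbitrary once the parts of $\lambda$ are far apart. Theorem~\ref{Low} gives the list for $d=1,\dots,5$, where it has $1$, $4$, $10$, $21$ and $39$ entries. In dimension four there is a configuration that comes from the Hopf fibration rather than from parallel flats. We do not have a closed description of this simultaneous list for general $d$, only the algorithm.

In Section~\ref{Choice}, we show that ZF + DC does not prove that every uncountable set of reals has an uncountable $2$-rainbow subset. Gasarch and Ulrich proved this for ZF and asked whether DC could be added.

We work in ZFC throughout, apart from the model built in Section~\ref{Choice}.

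\section{When full indiscernibles exist}\label{Indisc}

Let $T$ be a complete countable theory with infinite models. We use the basic theory of forking, for which see \cite{Shelah} and \cite{Pillay}. For $T$ stable and $\mu$ infinite, put $s(\mu)=\mu$ if $T$ is $\omega$-stable, $s(\mu)=\mu+2^{\aleph_0}$ if $T$ is superstable but not $\omega$-stable, and $s(\mu)=\mu^{\aleph_0}$ otherwise. Note that $s(s(\mu))=s(\mu)$. If $I$ is an infinite indiscernible set of finite tuples, $\Av(I)$ is the global type consisting of the formulas that hold of all but finitely many members of $I$. We say that $I$ is \emph{based on} $J$ if $\Av(I)$ does not fork over $J$ and its restriction to $J$ is stationary. The following facts are from Chapters II and III of \cite{Shelah}.

\begin{theorem}\label{Facts}
Let $T$ be stable, let $\mu$ be infinite, and let $I$ be as above.
\begin{enumerate}[(a)]
\item Over a set of size $\mu$ there are at most $s(\mu)$ types of finite tuples, and at most $\mu^{\aleph_0}$ types of countable tuples. Over some set of size $\mu$ there are $s(\mu)$ types of elements.
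\item For every $B$, all but at most $|B|+\aleph_0$ members $a$ of $I$ realize $\Av(I)$ over $B\cup(I\setminus\{a\})$.
\item $I$ is based on each of its infinite subsets.
\end{enumerate}
\end{theorem}

We also use two theorems about $\omega$-categorical theories. If such a theory is superstable, then it is $\omega$-stable \cite{Lachlan}. If it is $\omega$-stable, then it is one-based: the canonical base of a stationary type $\tp(a/B)$ is contained in $\acl^{eq}(a)$ (\cite{CHL}; see also \cite[Chapter 2]{Pillay}).

\begin{lemma}\label{Base}
If $T$ is superstable, then $I$ is based on a finite subset. If $T$ is $\omega$-stable and $\omega$-categorical, then $I$ is based on a subset of size two.
\end{lemma}
\begin{proof}
In the first case $q=\Av(I)$ does not fork over some finite $J_0\subseteq I$. In the second case we can take $J_0$ to be a singleton, by one-basedness and Theorem~\ref{Facts}(c). Any $a\in I\setminus J_0$ realizes $q$ over $\acl^{eq}(J_0)$. So every automorphism fixing $J_0$ and $a$ pointwise fixes $q$, and $I$ is based on $J_0\cup\{a\}$.
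\end{proof}

Next we treat regular cardinals. The first two cases of the following lemma are Shelah's.

\begin{lemma}\label{Regular}
Let $T$ be stable, let $\nu$ be regular, let $|A|<\nu$, and let $Z$ be a set of $\nu$ tuples of equal length. In each of the following cases, $Z$ has a subset of size $\nu$ that is indiscernible over $A$.
\begin{enumerate}[(1)]
\item The tuples are finite, $\nu>\aleph_0$, and $s(\mu)<\nu$ for all infinite $\mu<\nu$.
\item The tuples are countable, and $\mu^{\aleph_0}<\nu$ for all $\mu<\nu$.
\item The tuples are finite, $\nu=\aleph_0$, and $T$ is $\omega$-stable and $\omega$-categorical.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we can assume that $T$ is superstable, since otherwise (2) applies. For (1) and (2), list $Z$ as $(a_\alpha:\alpha<\nu)$. Take a continuous elementary chain of models $M_\alpha$ of size less than $\nu$, with $M_\alpha$ containing $A$ and all $a_\beta$ for $\beta<\alpha$. For stationarily many $\alpha$, the type $\tp(a_\alpha/M_\alpha)$ does not fork over some $M_\beta$ with $\beta<\alpha$. Indeed, this holds for all limit $\alpha$ in (1), and for all $\alpha$ of cofinality $\aleph_1$ in (2). By Fodor's lemma and Theorem~\ref{Facts}(a), we can fix both $\beta$ and $\tp(a_\alpha/M_\beta)$ for $\nu$ many $\alpha$. These $a_\alpha$ form a Morley sequence over $M_\beta$.

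For (3), choose a formula $\phi(x,b)$ of least Morley rank and degree among those that hold of infinitely many members of $Z$. Its degree is $1$; let $q$ be its generic type. For finite $B$ containing $A$ and $b$, the type $q|B$ is isolated by some $\psi$. As $\phi\wedge\neg\psi$ has smaller rank, infinitely many members of $Z$ realize $q|B$. So we can pick from $Z$ a Morley sequence in $q$ over $Ab$.
\end{proof}

The positive half of the next theorem follows the plan of \cite[Theorem 2.5]{GU}, which is case (ii).

\begin{theorem}\label{Full}
Let $\kappa$ be singular, of cofinality $\theta$. The following are equivalent.
\begin{enumerate}[(A)]
\item For all $M\models T$, $d<\omega$ and $A\subseteq M$ with $|A|<\theta$, every $X\subseteq M^d$ of size $\kappa$ contains an array of size $\kappa$ that is indiscernible over $A$.
\item The same holds with $A=\emptyset$.
\item At least one of the following is true:
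\begin{enumerate}[(i)]
\item $T$ is $\omega$-stable and $\omega$-categorical;
\item $T$ is $\omega$-stable and $\theta>\aleph_0$;
\item $T$ is superstable and $\theta>2^{\aleph_0}$;
\item $T$ is stable, $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$, and $\mu^{\aleph_0}<\theta$ for all $\mu<\theta$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (C) can be restated as follows. The theory $T$ is stable; $s(\mu)<\kappa$ for all infinite $\mu<\kappa$; $s(\mu)<\theta$ for all infinite $\mu<\theta$; and if $\theta=\aleph_0$, then (i) holds. Clearly (A) implies (B).

Assume (C). Recursively choose an increasing cofinal sequence $(\kappa_\alpha:\alpha<\theta)$ in $\kappa$, with $\kappa_\alpha=s(\mu_\alpha)^+$ for some $\mu_\alpha\ge\theta+\sum_{\beta<\alpha}\kappa_\beta$. By Lemma~\ref{Regular}(1) there are pairwise disjoint indiscernible sets $I_\alpha\subseteq X$ of size $\kappa_\alpha$. Put $q_\alpha=\Av(I_\alpha)$.

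Choose $J_\alpha\subseteq I_\alpha$ on which $I_\alpha$ is based. We take $J_\alpha$ of size two if $\theta=\aleph_0$, finite if $T$ is superstable, and countably infinite otherwise. Let $b_\alpha$ list one element $c_\alpha\in I_\alpha\setminus J_\alpha$, followed by $J_\alpha$. Then $q_\alpha$ is the unique global nonforking extension of $\tp(c_\alpha/J_\alpha)$. Hence an automorphism taking $b_\alpha$ to $b_\beta$ takes $q_\alpha$ to $q_\beta$. After passing to $\theta$ many indices, we can assume that the $b_\alpha$ have equal length and, by Lemma~\ref{Regular}, form an indiscernible set over $A$.

Let $B$ consist of $A$ and all the $b_\alpha$, so that $|B|\le\theta$. Let $Y_\alpha$ be the set of $a\in I_\alpha$ that realize $q_\alpha$ over $B\cup\bigcup_{\beta<\alpha}I_\beta\cup(I_\alpha\setminus\{a\})$. By Theorem~\ref{Facts}(b), $|Y_\alpha|=\kappa_\alpha$, so the $Y_\alpha$ are the classes of an array of size $\kappa$. If $a_i\in Y_{\alpha_i}$ are distinct, then $(a_1,\dots,a_n)$ realizes $q_{\alpha_1}\otimes\dots\otimes q_{\alpha_n}$ over $B$. This is immediate when $\alpha_1\le\dots\le\alpha_n$, and it follows in general because the product is commutative in a stable theory. An $E$-map induces a finite injection $\sigma$ on the indices. Some automorphism over $A$ takes each relevant $b_\alpha$ to $b_{\sigma(\alpha)}$, and therefore $q_\alpha$ to $q_{\sigma(\alpha)}$. So $E$-maps preserve types over $A$, and (A) holds.

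Now assume (B). In an indiscernible array, $(a,b)$ and $(b,a)$ always have the same type. So no formula orders a sequence of length $\kappa$, and $T$ is stable. By Theorem~\ref{Facts}(a) and (b), for each infinite $\mu$ we have:
\begin{equation}\label{bad}
\text{some set of size $s(\mu)$ has no indiscernible subset of size $\mu^+$.}
\end{equation}
Namely, take elements with distinct types over a suitable set of size $\mu$. If $\mu<\kappa$, an indiscernible array of size $\kappa$ contains an indiscernible set of size $\mu^+$, inside either a class or a transversal. Hence $s(\mu)<\kappa$.

We claim that every set $\{z_\alpha:\alpha<\theta\}$ of $\theta$ finite tuples of equal length has an indiscernible subset of size $\theta$. Take cardinals $\kappa_\alpha$ increasing to $\kappa$ and distinct elements $e_i$ for $i<\kappa$. Apply (B) to $\{(z_\alpha,e_i):\alpha<\theta,\ i<\kappa_\alpha\}$, obtaining an array $(Y,E)$. Since $|Y|=\kappa$, there are $\theta$ different first coordinates in $Y$, and some two members of $Y$ share a first coordinate. If an inequivalent pair shared one, then all inequivalent pairs would, and $Y$ would have only one first coordinate. So $E$ is the relation of sharing a first coordinate, and a transversal proves the claim.

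By the claim and (\ref{bad}), $s(\mu)<\theta$ for all infinite $\mu<\theta$. It remains to prove (i) when $\theta=\aleph_0$. In this case the claim shows that there are finitely many $n$-types over $\emptyset$ for each $n$, so $T$ is $\omega$-categorical. By Lachlan's theorem it suffices to show that $T$ is superstable.

Suppose not. There are $a$ and $B_0\subseteq B_1\subseteq\cdots$, with union $B$, such that $\tp(a/B_{n+1})$ forks over $B_n$ for every $n$. Let $a_n$ realize a nonforking extension of $\tp(a/B_n)$ to $B\cup\{a_m:m<n\}$. The $a_n$ are distinct, because these types are nonalgebraic. They are independent over $B$, so $a_n$ is independent from $B\cup\{a_m:m\ne n\}$ over $B_n$. By the claim, they contain an infinite indiscernible set $I$, and $\Av(I)$ extends $\tp(a/B)$. Fix $a_n\in I$ and put $I'=I\setminus\{a_n\}$. Recall that an extension is nonforking if and only if it preserves every local rank $R_\Delta$. By Theorem~\ref{Facts}(c),
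\[
R_\Delta(a/B)\ge R_\Delta(\Av(I))=R_\Delta(a_n/I')\ge R_\Delta(a_n/BI')=R_\Delta(a_n/B_n)=R_\Delta(a/B_n).
\]
So $\tp(a/B)$ does not fork over $B_n$, a contradiction.
\end{proof}

\section{Getting the canonical forms}\label{Forms}

By the \emph{hull} of a set $U\subseteq\R^d$ we mean its affine hull $\aff U$. Its \emph{rank} is $1+\dim\aff U$, the largest size of a nondegenerate subset. For finite nonempty $U$ and $x\notin U$ we have
\begin{equation}\label{height}
\vol(U\cup\{x\})=\vol(U)\,\dist(x,\aff U)/|U|.
\end{equation}
The squared volume of $a$ points is a polynomial $v_a$ with rational coefficients. Let $\Delta_d$ consist of the equations $v_a(\overline x)=0$ and $v_a(\overline x)=v_b(\overline y)$ for $2\le a,b\le d+1$, with the point variables identified in all possible ways. By Theorem~\ref{GUThm} for the field $\mathbb{C}$, every $X\subseteq\R^d$ of singular cardinality contains a $\Delta_d$-indiscernible array of size $|X|$. We now describe these arrays.

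\begin{definition}
Let $E$ be an equivalence relation on $Y\subseteq\R^d$ and let $S\subseteq Y$ be finite. The \emph{shape} of $S$ is the list $\mu_1\ge\mu_2\ge\cdots$ of the sizes of its intersections with the classes. A point of $S$ is \emph{lone} if no other point of $S$ is equivalent to it. A \emph{slide} of $S$ is a set obtained by replacing some lone points with equivalent points.

A \emph{pattern} is a pair $(\lambda,R)$, where $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell>0)$ is a partition with $\lambda_1\ge2$, and $R\subseteq\{1,\dots,\ell-1\}$. Put $\lambda_j=0$ for $j>\ell$, put $f_\lambda(r)=\lambda_1+\dots+\lambda_r$, and put $|\lambda|=f_\lambda(\ell)$. We say that $(Y,E)$ \emph{has pattern} $(\lambda,R)$ if:
\begin{enumerate}
\item[(P1)] A set of shape $\mu$ is nondegenerate if and only if $\mu_1+\dots+\mu_j\le f_\lambda(j)$ for all $j$.
\item[(P2)] Distinct nondegenerate sets $S,S'$, each with at least two points, have equal volume if and only if $S'$ is a slide of $S$ and, for some $r\in R$, the set $S$ has $f_\lambda(r)+1$ points and meets exactly $r+1$ classes.
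\end{enumerate}
\end{definition}

An array with a pattern is $\Delta_d$-indiscernible. Its pattern is unique: (P1) determines $\lambda$, and (P2), applied to sets of shape $(\lambda_1,\dots,\lambda_r,1)$, determines $R$. The proof of the converse uses two earlier ideas. Moving one vertex and appealing to Hilbert's basis theorem is from \cite[Section 3]{GU}, and letting the moving vertex collide with a fixed one is from \cite[Section 4]{CFGHUZ}.

\begin{theorem}\label{Structure}
Every $\Delta_d$-indiscernible array $(Y,E)$ in $\R^d$ has a pattern $(\lambda,R)$, with $|\lambda|\le d+1$. The union of any $r$ classes has rank $f_\lambda(r)$. For $1\le r<\ell$, we have $r\in R$ if and only if the distance to the hull of some (equivalently, any) $r$ classes is constant on each class.
\end{theorem}
\begin{proof}
By indiscernibility, the rank of a union of $r$ classes depends only on $r$; call it $f(r)$. Rank is submodular, so the numbers $\lambda_j=f(j)-f(j-1)$ are nonincreasing. Their sum is at most $d+1$, and $\lambda_1\ge2$. Define $R$ as in the statement. By (\ref{height}) and indiscernibility, the choice of the $r$ classes does not matter.

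Rado's theorem \cite{Rado} says that a finite family of subsets of a matroid has an independent transversal if and only if the union of any $k$ of them has rank at least $k$. Apply it to affine independence, with $\mu_i$ copies of the $i$th class (or of a finite subset with the same hull). We find that some set of shape $\mu$ is nondegenerate exactly when the inequalities in (P1) hold. In that case all sets of shape $\mu$ are nondegenerate, by indiscernibility. This proves (P1).

Suppose $S$ is nondegenerate, has $f(r)+1$ points and meets $r+1$ classes, where $r\in R$. If $x$ is lone in $S$, then $S\setminus\{x\}$ spans the hull of the other $r$ classes. By (\ref{height}), moving $x$ within its class preserves the volume. Repeating this proves one direction of (P2).

For the other direction we may pass to any subarray, since each finite subset of $Y$ can be moved into it by an $E$-map. Zariski closed sets satisfy the descending chain condition. Replace each class by a cofinite subset whose Zariski closure is minimal. Then keep a cofinite collection $\mathcal C$ of classes for which the Zariski closure of $\bigcup_{C\in\mathcal C}C\times C$ in $\R^{2d}$ is minimal. We now have:
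\begin{enumerate}
\item[(Z1)] A polynomial that vanishes on a cofinite subset of a class vanishes on that class.
\item[(Z2)] A polynomial $G(y,z)$ that vanishes on $C\times C$ for all but finitely many classes $C$ does so for every class.
\end{enumerate}

Let $S\ne S'$ be nondegenerate sets of equal volume, each with at least two points. Consider any $x\in S\setminus S'$. Let $C$ be its class, let $U=S\setminus\{x\}$, and let $Q(y)=\dist(y,\aff U)^2$. This is a polynomial, and $c=Q(x)>0$. For $y\in C\setminus(S\cup S')$, moving $x$ to $y$ and fixing the rest of $S\cup S'$ is an $E$-map. So $\vol(U\cup\{y\})=\vol(S')=\vol(S)$, and $Q(y)=c$. By (Z1), $Q=c$ on all of $C$. Since $Q$ vanishes on $U$, the point $x$ is lone in $S$.

Any pair of points of $C$ can be moved to any pair in another class disjoint from $U$, by an $E$-map fixing $U$. So $Q$ is constant on each class disjoint from $U$. By (Z2) applied to $Q(y)-Q(z)$, it is constant on every class. Hence $Q$ vanishes on the classes that meet $U$. If there are $r$ of these, then $\aff U$ is their hull. It follows that $|U|=f(r)$, that $r<\ell$ (because $c>0$), and that $r\in R$.

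Suppose $S'$ does not meet $C$. Then an $E$-map fixing the rest of $S\cup S'$ can move $x$ to any point of any class disjoint from $S\cup S'$. So $Q=c$ on all but finitely many classes. By (Z2), $Q=c$ on $U$, which is false. Thus $S'$ meets $C$.

The same arguments apply to each point of $S'\setminus S$. So if $S$ and $S'$ differ on a class, each of them has exactly one point in that class. Hence $S'$ is a slide of $S$. In particular $S\setminus S'$ is nonempty, so the required $r$ exists.
\end{proof}

To construct arrays we use \emph{analytic families}. These are real analytic maps $\varphi:P\times W\to\R^d$, where $P$ and $W$ are connected analytic manifolds, possibly single points. The \emph{fibers} are the sets $\varphi(\{t\}\times W)$. Let $g(r)$ be the largest rank of a union of $r$ fibers. Call $r\ge1$ \emph{level} if, whenever $r$ fibers attain this rank, the distance to their hull is constant on each fiber. By (\ref{height}), $r$ is level if and only if
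\begin{equation}\label{level}
v_{g(r)+1}(\overline u,y)=v_{g(r)+1}(\overline u,z)
\end{equation}
whenever $\overline u$ is a $g(r)$-tuple from a union of $r$ fibers and $y,z$ lie in a common fiber.

\begin{lemma}\label{Generic}
Suppose $g(1)\ge2$. Then there is an array in $\R^d$ with $2^{\aleph_0}$ classes, each of size $2^{\aleph_0}$, that has the pattern $(\lambda,R)$ given by $f_\lambda=g$ and $R=\{r<\ell: r\text{ is level}\}$.
\end{lemma}
\begin{proof}
An analytic identity on a connected manifold can be checked in one chart, so we work in charts of $P$ and $W$ that are powers of $(0,1)$. Consider the countably many functions
\[
G\big(\varphi(t_{i_1},w_1),\dots,\varphi(t_{i_n},w_n)\big),
\]
where $G$ is a rational polynomial and the indices $i_k$ may repeat. Each either vanishes identically or has a nowhere dense zero set. Mycielski's theorem \cite{Mycielski} says that, given countably many meager subsets of finite powers of $(0,1)$, there is a perfect $K\subseteq(0,1)$ such that no tuple of distinct elements of $K$ lies in any of them. Apply it to the nowhere dense zero sets.

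Choose $t_\alpha$ and $w_{\alpha\beta}$, for $\alpha,\beta<2^{\aleph_0}$, so that all their coordinates are distinct elements of $K$. Put $y_{\alpha\beta}=\varphi(t_\alpha,w_{\alpha\beta})$. A rational polynomial vanishes on a tuple of these points only if the corresponding function vanishes identically. Since $g(1)\ge 2$, the points are distinct. Grouped according to $\alpha$, they form a $\Delta_d$-indiscernible array. Any $r$ classes have rank $g(r)$, and (\ref{level}) holds for the array exactly when it holds for the family. Now use Theorem~\ref{Structure}.
\end{proof}

We call this $(\lambda,R)$ the pattern of the family. Our families will be products. The \emph{base of height $n$} is the family whose fibers are the points of $\R^{n-1}$. A \emph{block} is a family in which the hull of each fiber is a linear subspace. For a block, let $h(r)$ be the largest dimension of a sum of $r$ such subspaces. Here are two examples.
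\begin{itemize}
\item The \emph{line block of height $n$} is $\varphi(v,w)=wv$, for $v\in\R^n$ and $w\in\R$. Here $h(r)=\min(r,n)$, and $r$ is level if and only if $r\ge n$.
\item The \emph{sphere block of height $n$ and width $k\ge2$} is $\varphi(v,w)=v\otimes w$, for $v\in\R^n$ and $w$ a unit vector in $\R^k$. Here $h(r)=k\min(r,n)$. Every $r$ is level, because $\dist(v\otimes w,L\otimes\R^k)=\dist(v,L)$ for each subspace $L$.
\end{itemize}
Take the orthogonal product of the base of height $n$ with several blocks, giving each factor its own parameters. The hull of $r$ fibers is the product of the hulls in the factors, and squared distances add. So $g(r)=\min(r,n)+\sum h(r)$, and $r$ is level if and only if it is level in every block.

Write $\rho(\lambda)$ for the number of parts of $\lambda$ that are at least $2$. Put $R_\lambda=\{\rho(\lambda),\dots,\ell-1\}$, which is nonempty exactly when $\lambda_\ell=1$.

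\begin{lemma}\label{Flats}
If $\lambda_1\ge2$, then $(\lambda,\emptyset)$ and $(\lambda,R_\lambda)$ are patterns of analytic families in $\R^{|\lambda|-1}$.
\end{lemma}
\begin{proof}
Let $n_1\ge n_2\ge\dots\ge n_m$ be the column heights of the Young diagram of $\lambda$. Then $m\ge2$, $n_1=\ell$, $n_2=\rho(\lambda)$, and $f_\lambda(r)=\sum_i\min(r,n_i)$. Use a base for one column and line blocks for the others. Using the base for the last column gives $R=\emptyset$, and using it for the first gives $R=R_\lambda$.
\end{proof}

\begin{definition}
Let $a\ge3$. The \emph{$a$-forms} are the following properties of an array.
\begin{enumerate}
\item The \emph{null form}: every $a$-set is degenerate.
\item The form $\pi$, for each partition $\pi\ne(1,\dots,1)$ of $a$: an $a$-set of shape $\mu$ is nondegenerate if and only if $\mu_1+\dots+\mu_j\le f_\pi(j)$ for all $j$, and the nondegenerate $a$-sets have distinct volumes.
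\item The form $\pi^*$, for each such $\pi$ whose last part is $1$: degeneracy is as in the form $\pi$, and two distinct nondegenerate $a$-sets have equal volume if and only if one is a slide of the other and they meet exactly as many classes as $\pi$ has parts.
\end{enumerate}
\end{definition}

There are $1+(p(a)-1)+(p(a-1)-1)$ of these. For $a=3$ they are the null form, $(3)$, $(2,1)$ and $(2,1)^*$. The last one is Erd\H{o}s's example.

\begin{theorem}\label{Main}
Let $3\le a\le d+1$ and let $\kappa\le2^{\aleph_0}$ be singular. Every $X\subseteq\R^d$ of size $\kappa$ contains an array of size $\kappa$ that has one of the $p(a)+p(a-1)-1$ $a$-forms. None of the forms can be omitted: for each of them, some $X\subseteq\R^d$ of size $\kappa$ contains no array of size $\kappa$ with any other $a$-form.
\end{theorem}
\begin{proof}
By Theorems~\ref{GUThm} and~\ref{Structure}, $X$ contains an array of size $\kappa$ with a pattern $(\lambda,R)$. If $|\lambda|<a$, this array has the null form. Otherwise define $\pi$ by $f_\pi=\min(f_\lambda,a)$. If $a=f_\lambda(r)+1$ for some $r\in R$, then $\pi=(\lambda_1,\dots,\lambda_r,1)$ and the form is $\pi^*$. If not, the form is $\pi$.

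The three kinds of form arise from the patterns $((2),\emptyset)$, $(\pi,\emptyset)$ and $(\pi,R_\pi)$. Given a form, use Lemmas~\ref{Generic} and~\ref{Flats} to get an array $(X,E)$ of that form with $\cof(\kappa)$ classes, whose sizes are less than $\kappa$ and cofinal in $\kappa$. Every $Y\subseteq X$ of size $\kappa$ meets infinitely many classes in infinite sets, and $E$ restricted to $Y$ still satisfies the conditions defining the form.

It is therefore enough to check that, whenever there are infinitely many infinite classes, the form can be read off from the volumes of the $a$-sets without knowing the equivalence relation. The form is null if all $a$-sets are degenerate, and it is $(a)$ if none are. Otherwise $\pi_1<a$. A set of at most $\pi_1+1$ points then extends to a nondegenerate $a$-set, by adding points from new classes, unless it consists of $\pi_1+1$ points of one class, in which case it does not extend. This identifies $\pi_1$ and the infinite classes. The shapes of the nondegenerate $a$-sets within these classes then identify $\pi$. Finally, the star is present exactly when some nonzero volume is repeated.
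\end{proof}

For triangles we obtain a converse to Erd\H{o}s's example.

\begin{corollary}\label{Triangles}
Let $X\subseteq\R^d$ have singular cardinality $\kappa$. Then $X$ has no $3$-rainbow subset of size $\kappa$ if and only if $X$ is covered by fewer than $\kappa$ lines, which have fewer than $\cof(\kappa)$ directions and each contain fewer than $\kappa$ points of $X$.
\end{corollary}
\begin{proof}
Put $\theta=\cof(\kappa)$. Suppose there is such a cover, and let $Y\subseteq X$ have size $\kappa$. The lines in some one direction cover $\kappa$ points of $Y$, so two of these lines each contain two points of $Y$. The four points give two triangles of equal nonzero area.

Conversely, suppose $X$ has no $3$-rainbow subset of size $\kappa$. Then no line contains $\kappa$ points of $X$, and every $X'\subseteq X$ of size $\kappa$ contains an array of size $\kappa$ and form $(2,1)^*$. Its classes lie on distinct parallel lines. A transversal is $3$-rainbow, so there are fewer than $\kappa$ classes. Hence:
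\begin{equation}\label{heavy}
\text{for each $\mu<\kappa$, two parallel lines each contain more than $\mu$ points of $X'$.}
\end{equation}
Let $\Theta_\mu$ be the set of directions of the lines that contain more than $\mu$ points of $X$. It is nonempty, by (\ref{heavy}). Suppose that $|\Theta_\mu|\ge\theta$ for all $\mu<\kappa$. Then we can choose $\theta$ pairwise nonparallel lines that cover a set $X'\subseteq X$ of size $\kappa$. Every other line contains at most $\theta$ points of $X'$, contrary to (\ref{heavy}).

So fix $\mu$ with $|\Theta_\mu|<\theta$. Let $X'\subseteq X$ be maximal such that no two of its points determine a direction in $\Theta_\mu$. By (\ref{heavy}), $|X'|<\kappa$. The lines through points of $X'$ with directions in $\Theta_\mu$ cover $X$.
\end{proof}

\section{Which patterns occur in $\R^d$}\label{Patterns}

A pattern \emph{occurs} in $\R^d$ if some array in $\R^d$ has it. Since the array spans a flat of dimension $|\lambda|-1$, this does not depend on $d$ once $d\ge|\lambda|-1$.

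We first reduce occurrence to a finite problem. For complete subsets of an algebraic hypergraph, a similar passage from large finite sets to sets of size $2^{\aleph_0}$ is due to Schmerl; see \cite[Theorem 2]{Schmerl}. We use Tarski's decision procedure for the real field. We also use the fact that, from a semialgebraic set defined over $\Q$, one can compute a compatible cylindrical decomposition whose cells are bounded by graphs of analytic functions. See \cite[Chapters 5 and 11]{BPR}. (To get analyticity, close the polynomials under differentiation in the last variable at each stage, so that every bounding function is a simple root.) Each cell is analytically isomorphic, over its projection, to the product of that projection with an open cube.

\begin{theorem}\label{Computable}
There is a computable function $n(d)$ such that the following are equivalent for every pattern $(\lambda,R)$ with $|\lambda|\le d+1$.
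\begin{enumerate}[(1)]
\item It occurs in $\R^d$.
\item Some finite subset of $\R^d$, divided into $n(d)$ classes of size $n(d)$, has this pattern.
\item It is the pattern of an analytic family in $\R^d$.
\end{enumerate}
Consequently the list of patterns that occur in $\R^d$ is computable from $d$. For every singular $\kappa\le 2^{\aleph_0}$, it is the smallest list such that each $X\subseteq\R^d$ of size $\kappa$ contains an array of size $\kappa$ with a listed pattern.
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Lemma~\ref{Generic}. Assume (2), with classes $C_1,\dots,C_n$ of size $n$, and write $f=f_\lambda$. Each pigeonhole step below loses a factor that is bounded by a computable function of $d$. This determines $n(d)$.

Let $m=\binom{d+2}{2}$, and regard $b\in\R^{m^2}$ as a list of $m$ polynomials of degree at most two on $\R^d$. Let $b_i$ span the space of those that vanish on $C_i$. Fix a decomposition as above for the set of pairs $(b,x)$ such that $x$ is a common zero of $b$. There are a cell $\Gamma$ in this set and a large set $J$ of indices such that, for $i\in J$, the fiber $\Gamma_{b_i}$ contains at least $d+1$ points of $C_i$. The sets $\Gamma_b$ are the fibers of an analytic family, with $b$ ranging over the projection $\Gamma'$ of $\Gamma$.

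For $i\in J$, a polynomial of degree at most two that is constant on $C_i$ has the same constant value on $\Gamma_{b_i}$. Together with (P1), this shows that $\Gamma_{b_i}$ and $C_i$ have the same hull. So for fibers $V_1,\dots,V_{d+1}$ belonging to distinct indices in $J$, conditions (P1) and (P2) give:
\begin{itemize}
\item for $r\le\ell+1$, any $f(r)+1$ points of $V_1\cup\dots\cup V_r$ have squared volume $0$;
\item for $r\in R$, we have $v_{f(r)+1}(\overline u,y)=v_{f(r)+1}(\overline u,z)$ for all $\overline u$ from $V_1\cup\dots\cup V_r$ and all $y,z\in V_{r+1}$.
\end{itemize}
Here $\ell+1\le d+1$, since $\lambda_1\ge2$. These statements amount to finitely many polynomial identities $G(\overline x_1,\dots,\overline x_{d+1})=0$, for $\overline x_k\in V_k^{d+2}$. Let $\eta(\overline x)\in\R^N$ list the monomials of degree at most $2d+2$. Each $G$ can be written as $\widetilde G(\eta(\overline x_1),\dots,\eta(\overline x_{d+1}))$, with $\widetilde G$ multilinear.

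Let $H(b)$ be the linear span of $\eta(\Gamma_b^{d+2})$, and let $H_J=\sum_{i\in J}H(b_i)$. Split $J$ into $d+1$ nearly equal parts. If some part $J'$ has $H_{J'}\ne H_J$, replace $J$ by $J'$ and repeat. After at most $N$ replacements, all $d+1$ parts give the same space $H=H_J$. By multilinearity, each $\widetilde G$ vanishes on $H^{d+1}$. So the identities hold for \emph{all} choices of fibers over the set $\{b\in\Gamma':H(b)\subseteq H\}$.

This set is semialgebraic, uniformly in a matrix with kernel $H$. So it is a union of a computably bounded number of analytic cells. One of these cells, say $P$, contains $b_i$ for $d+1$ indices $i\in J$. Restrict the family to $P$. The first identities give $g(r)\le f(r)$ for $r\le\ell+1$. The fibers still contain $d+1$ points from each of $d+1$ of the original classes, so equality holds by (P1). The second identities show that each $r\in R$ is level. By (P2), the retained points show that no other $r<\ell$ is level. This proves (3).

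Condition (2) is a first order sentence about the real field, so it is decidable. For the last assertion, the list suffices by Theorems~\ref{GUThm} and~\ref{Structure}. Given a listed pattern, use (3) to build $X$ as in the proof of Theorem~\ref{Main}. Any array of size $\kappa$ in $X$ that has a pattern has the same $a$-forms as $X$, for $3\le a\le d+1$. These forms determine the pattern: $\lambda$ is the partition in the last form that is not null (or $(2)$ if there is none), and $r\in R$ exactly when the $(f_\lambda(r)+1)$-form is starred.
\end{proof}

In every example so far, $R$ is a final segment of $\{1,\dots,\ell-1\}$. In general there is no restriction of this kind.

\begin{theorem}\label{Gaps}
Suppose $\lambda$ has $\ell$ parts and $\lambda_j-\lambda_{j+1}\ge4^\ell$ for $1\le j\le\ell$. Then $(\lambda,R)$ occurs for every $R\subseteq\{1,\dots,\ell-1\}$.
\end{theorem}
\begin{proof}
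By Lemma~\ref{Flats} we can assume $\ell\ge2$. The matrix $\big(\binom{m-1}{k-1}\big)_{1\le m,k\le\ell}$ is unitriangular. So there are reals $c_1,\dots,c_\ell$ such that, for $1\le r<\ell$,
\begin{equation}\label{coeff}
\sum_{k=1}^\ell c_k\binom{\ell-r-1}{k-1}=0\quad\text{if and only if}\quad r\in R.
\end{equation}
Put $c_0=0$. Let $\Lambda=\bigoplus_k\Lambda^k\R^\ell$ be the exterior algebra, with its usual inner product. For a unit vector $v\in\R^\ell$, let $\Pi_v$ be the orthogonal projection onto $v\wedge\Lambda$. For $\varepsilon$ in a small open interval around $0$, let $D_\varepsilon$ act on $\Lambda^k\R^\ell$ as the scalar $\sqrt{1+\varepsilon c_k}$. In the space of linear maps $\Lambda\to\Lambda$, with the Frobenius norm, consider the family
\[
\varphi\big(v,(\varepsilon,O)\big)=\Pi_vD_\varepsilon O,\qquad O\in SO(\Lambda).
\]
Since $\dim\Lambda=2^\ell$ is even and at least $4$, the group $SO(\Lambda)$ is closed under negation and spans all linear maps. So the hull of the fiber over $v$ is the space of maps with range in $v\wedge\Lambda$, and the family is a block.

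Given $v_1,\dots,v_r$, let $U$ be their orthogonal complement in $\R^\ell$. The sum of the spaces $v_i\wedge\Lambda$ is the orthogonal complement of $\Lambda U$. Hence $h(r)=2^\ell(2^\ell-2^{\ell-r})$ for $r\le\ell$, and this value is attained exactly when the $v_i$ are independent. For $r\ge\ell$ we have $h(r)=4^\ell$.

Suppose the $v_i$ are independent and $r<\ell$. Let $u$ be the projection of $v$ to $U$. Take an orthonormal basis $e_1,e_2,\dots$ of $U$ with $u=|u|e_1$, and let $\xi$ run over the resulting basis of wedge products for $\Lambda U$. Then $|\Pi_v\xi|$ is the norm of the contraction of $\xi$ with $v$. It equals $|u|$ if $\xi$ involves $e_1$, and $0$ otherwise. So the squared distance from $\Pi_vD_\varepsilon O$ to the hull of the $r$ fibers is
\[
\sum_\xi|O^{T}D_\varepsilon\Pi_v\xi|^2=|u|^2\sum_{k=1}^\ell(1+\varepsilon c_k)\binom{\ell-r-1}{k-1}.
\]
By (\ref{coeff}), $r$ is level if and only if $r\in R$.

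With the base of height $1$, this block gives a pattern $(\lambda^0,R)$, where $\lambda^0$ has $\ell$ parts and $\lambda^0_1=2^{2\ell-1}+1\le4^\ell-2$. For each $j\le\ell$, multiply by the sphere block of height $j$ and width $(\lambda_j-\lambda_{j+1})-(\lambda^0_j-\lambda^0_{j+1})\ge2$. The product has pattern $(\lambda,R)$.
\end{proof}

When some parts are small, there are restrictions.

\begin{lemma}\label{Parallel}
Suppose $(\lambda,R)$ occurs and $r\in R$. If $\lambda_1=2$ or $\lambda_{r+1}=1$, then $r\in R_\lambda\subseteq R$.
\end{lemma}
\begin{proof}
Let $F$ be the hull of any $r$ classes, and let $C$ be another class. Project orthogonally along $F$, sending $F$ to the origin. Under either hypothesis the image of $C$ lies on a line. It also lies on a sphere, so it has at most two points. Since any $\lambda_1$ points of $C$ span $\aff C$, the image is a single point. Thus $\lambda_{r+1}=1$, so $r\in R_\lambda$. Moreover, $F$ is invariant under translation by the direction space $L_C$ of $\aff C$.

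Let $L$ be the sum of the $L_C$ over all classes. We have shown that the hull of any $r$ or more classes is $L$-invariant. Modulo $L$, each class is a point. Any $\ell$ of these points are affinely independent, because the hull of $\ell-1$ classes is $L$-invariant and contains no further class. So for $j\le\ell$ and distinct classes $C_1,\dots,C_j$,
\[
f_\lambda(j)=j+\dim(L_{C_1}+\dots+L_{C_j}),
\]
and $f_\lambda(\ell)=\ell+\dim L$. Now $f_\lambda(j)-j$ is constant for $\rho(\lambda)\le j\le\ell$. For these $j$ the hull of $j$ classes is therefore $L$-invariant, and the distance to it is constant on each class.
\end{proof}

\begin{theorem}\label{Low}
The patterns with $|\lambda|\le6$ that occur are the patterns $(\lambda,\emptyset)$, the patterns $(\lambda,R_\lambda)$, and
\[
((3,2),\{1\}),\qquad((4,2),\{1\}),\qquad((3,3),\{1\}).
\]
So for $d=1,2,3,4,5$ the numbers of patterns that occur in $\R^d$ are $1,4,10,21,39$.
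\end{theorem}
\begin{proof}
The first two kinds occur by Lemma~\ref{Flats}. Take the sphere block of height $2$ and width $2$, whose fibers are Hopf circles $\{e^{it}v\}$ in $\mathbb{C}^2$. With the base of height $1$ it gives $((3,2),\{1\})$. Adding a line block of height $1$ gives $((4,2),\{1\})$. With the base of height $2$ the sphere block gives $((3,3),\{1\})$.

Conversely, suppose $(\lambda,R)$ occurs and $R$ is neither $\emptyset$ nor $R_\lambda$. By Lemma~\ref{Parallel}, $\lambda_1\ge3$ and $\lambda_{r+1}\ge2$ for some $r\in R$. So $r=1$, and $\lambda$ is $(3,2)$, $(4,2)$, $(3,3)$ or $(3,2,1)$. We must exclude the last case.

In that case the classes $C_i$ span planes $A_i$, any three of which span $\R^5$. No three points of $C_i$ are collinear. For $j\ne i$, orthogonal projection along $A_j$ maps $C_i$ into a circle centered at the origin of a plane. This projection is injective on $A_i$, since otherwise $C_i$ would lie on two lines or have a one-point image, the latter contradicting $\lambda_2=2$. So $C_i$ lies on an ellipse whose center is the unique point of $A_i\cap A_j$. Only one conic contains $C_i$. Hence all the ellipses have the same center, which we take as the origin.

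Let $e_i,f_i$ be orthonormal vectors along the major and minor axes of the $i$th ellipse. Let $G=G_{ij}$ be the $2\times2$ matrix of inner products between $(e_i,f_i)$ and $(e_j,f_j)$. The squared distance to $A_j$ has matrix $I-GG^T$ on $A_i$, and the squared distance to $A_i$ has matrix $I-G^TG$ on $A_j$. These matrices are diagonal, with the same eigenvalues in the same order. So $GG^T=G^TG$, and all the ellipses are similar.

Suppose they are not circles. Then $G$ commutes with the diagonal matrix $GG^T$, whose diagonal entries are distinct. So $G$ is diagonal. Hence $e_i\perp f_j$ for all $i,j$, and $1-\langle e_i,e_j\rangle^2=c\,(1-\langle f_i,f_j\rangle^2)$ for a constant $c>0$. After exchanging the letters $e$ and $f$ if necessary, the $f_i$ span a plane and any three $e_i$ are independent. Since $\|e_ie_i^T-e_je_j^T\|^2=2(1-\langle e_i,e_j\rangle^2)$, the matrices $e_ie_i^T$ form a similar copy of the matrices $f_if_i^T$. The latter lie in a flat of dimension two, namely the symmetric operators of trace one on a plane. But any four of the $e_ie_i^T$ are linearly independent, since a product of two linear forms can vanish at any three of the $e_i$ and not at the fourth. This is a contradiction.

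So the ellipses are circles, and each $G_{ij}$ is a multiple of an orthogonal matrix. Note that $\det G_{ij}=\langle e_i\wedge f_i,e_j\wedge f_j\rangle$. Choose the signs of the $f_j$ so that $\det G_{1j}\ge0$ for all $j$. Among the infinitely many unit vectors $e_j\wedge f_j$ with $j\neq1$, two have nonnegative inner product, say for $j=2,3$. Then $G_{ij}$ is a multiple of a rotation for all $i,j\in\{1,2,3\}$. So the Gram matrix of $e_1,f_1,e_2,f_2,e_3,f_3$ is complex linear on $\R^6=\mathbb{C}^3$, and has even rank. But its rank is $5$.

Finally, for $2\le a\le6$ there are $p(a)+p(a-1)-2$ patterns of the first two kinds with $|\lambda|=a$. Including the three others, the counts are $1,3,6,11,18$. Their partial sums are as stated.
\end{proof}

\section{A model of ZF + DC where Erd\H{o}s's theorem fails}\label{Choice}

Like \cite[Section 5]{GU}, we use a set of Cohen reals that is closed under small perturbations. To keep dependent choice, we add uncountably many of them and pass to an inner model of the kind used by Solovay \cite{Solovay}; see Karagila \cite{Karagila} for general preservation results. We write $\mathrm{DC}_\mu$ for dependent choice of length $\mu$. The case $\nu=\aleph_1$, $d=1$ of the following theorem answers the question in \cite{GU}.

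\begin{theorem}
Suppose $V=L$, $\nu$ is regular and uncountable, and $d\ge1$. Call a set \emph{large} if it does not inject into any ordinal less than $\nu$. Some ccc forcing extension has an inner model $M$ of ZF in which $\mathrm{DC}_\mu$ holds for all $\mu<\nu$, and some large $X\subseteq\R^d$ has no large $a$-rainbow subset for any $2\le a\le d+1$.
\end{theorem}
\begin{proof}
Force with finite partial functions from $\nu$ to the nonempty open boxes in $\R^d$ with rational vertices. A stronger condition has a larger domain and smaller boxes. This forcing is ccc. A generic filter $G$ gives distinct points $c_\alpha$ for $\alpha<\nu$, and $p\in G$ if and only if $c_\alpha\in p(\alpha)$ for all $\alpha$ in the domain of $p$. Put $X=\bigcup_{\alpha<\nu}(c_\alpha+\Q^d)$, and let $\dot X$ be its natural name.

Let $M$ consist of the sets that are hereditarily definable in $L[G]$ from $X$ and a sequence of ordinals of length less than $\nu$. As usual, $M$ is a model of ZF that contains all reals and $X$. Fewer than $\nu$ such sequences can be coded into one, so $M$ is closed in $L[G]$ under sequences of length less than $\nu$. Hence $M$ satisfies $\mathrm{DC}_\mu$ for $\mu<\nu$. Since $|X|=\nu$ in $L[G]$, the set $X$ is large in $M$.

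Let $B\subseteq X$ be large in $M$. Write $B=\{x:L[G]\models\psi(x,s,X)\}$, where $s$ is a sequence of ordinals of length less than $\nu$. By the chain condition, $s$ has a name $\dot s$ that involves only coordinates below some $\delta<\nu$. The set $\bigcup_{\alpha<\delta}(c_\alpha+\Q^d)$ has an enumeration of length less than $\nu$, and this enumeration is in $M$. So $B$ contains some $c_\beta+q$ with $\beta\ge\delta$ and $q\in\Q^d$. Choose $p\in G$, with $\beta$ in its domain, that forces $\psi(\dot c_\beta+q,\dot s,\dot X)$.

Let $u\in\Q^d$ be small enough that $c_\beta+u\in p(\beta)$. Translating the $\beta$th coordinate by $u$ is an automorphism of the forcing. It takes $G$ to a generic filter $G'$ with $p\in G'$ and $L[G']=L[G]$. Under $G'$ the names $\dot s$ and $\dot X$ keep their values, while $\dot c_\beta$ has the value $c_\beta+u$. Therefore $c_\beta+q+u\in B$. So $B$ contains all sufficiently small rational translates of one point. In particular it contains a nondegenerate $a$-set together with a nontrivial translate of that set, and it is not $a$-rainbow.
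\end{proof}

Thus no fixed $\mathrm{DC}_\mu$ implies Theorem~\ref{ErdosThm}. For the weaker statement that every uncountable $X\subseteq\R^d$ has an uncountable $2$-rainbow subset, DC is not enough but $\mathrm{DC}_{\aleph_1}$ is. Indeed, $\mathrm{DC}_{\aleph_1}$ gives an injective $\omega_1$-sequence from $X$. If $A\subseteq\omega_1$ codes this sequence, then Theorem~\ref{ErdosThm} can be applied inside $L[A]$.

\end{document}
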